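\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cru}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Bags in drawings and the Crossing Lemma]{Bags in drawings, and the constant in the Crossing Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjectures of Zarankiewicz and Hill were recently proved by an algebraic method. The method extends to arbitrary graphs, and gives the Crossing Lemma with any constant below $2/27$ (below $4/27$ for bipartite graphs). We show that this bound, which is exact for complete graphs, is not asymptotically tight at any edge density smaller than $1$. In particular, the midrange crossing constant is strictly larger than $2/27$, and its bipartite analogue is strictly larger than $4/27$. The proof rests on a structure theorem for all good drawings in a fixed surface: almost all vertices fall into a bounded number of classes, within which any two stars cross essentially as often as two parallel copies of one star must. As a second consequence, we prove that the second terms of the formulas of Hill and Zarankiewicz are universal. In every closed surface, and also for straight-line drawings, the crossing number of $K_n$ is $cn^4-n^3/8+o(n^3)$, and that of $K_{m,n}$ is $c'm^2n^2-(1+o(1))(m^2n+mn^2)/8$.
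\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

The {\em crossing number} $\cru(G)$ of a graph $G$ is the least number of crossings in a plane drawing of $G$, and a drawing that attains it is {\em optimal}. All our graphs are simple. In a {\em good} drawing no edge crosses itself or an adjacent edge, and two edges have at most one crossing. Optimal drawings are good.

For about seventy years the subject was driven by the conjectures of Zarankiewicz and Hill, which assert that
\begin{align*}
\cru(K_{m,n})&=\Bigl\lfloor\frac m2\Bigr\rfloor\Bigl\lfloor\frac{m-1}2\Bigr\rfloor\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,\\
\cru(K_n)&=\frac14\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigl\lfloor\frac{n-2}2\Bigr\rfloor\Bigl\lfloor\frac{n-3}2\Bigr\rfloor .
\end{align*}
Both were proved in September 2026 by OpenAI~\cite{oai1,oai2}. The general question behind them, raised by Erd\H{o}s and Guy~\cite{eg}, remains open: how few crossings can a graph with $n$ vertices and $e$ edges have?

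By the Crossing Lemma~\cite{acns,lei}, the answer has order $e^3/n^2$ when $e\ge4n$. Pach, Spencer and T\'oth~\cite{pst} proved that it is $(\gamma+o(1))e^3/n^2$ when $n\ll e\ll n^2$, for a number $\gamma$ known as the {\em midrange crossing constant}. A construction of Pach and T\'oth gives $\gamma\le 8/(9\pi^2)$ (see~\cite{pt,cssw}), and Lepsveridze and Sol\'e-Pi~\cite{ls} recently showed that this inequality is strict. We refer to~\cite{hns} for an account of the problem at all densities.

The best lower bounds come from the new algebraic method. Hungerl\"ander \cite[Theorems 1 and 3]{hun} proved that every graph $G$ with $n$ vertices and $e$ edges satisfies
\begin{equation}\label{eq:h1}
\cru(G)\ge\binom\rho2\Bigl(e-(\rho+1)n+\binom{\rho+2}2\Bigr)\qquad\text{for all integers }1\le\rho<n,
\end{equation}
and that if $G$ is bipartite, then
\begin{equation}\label{eq:h2}
\cru(G)\ge\rho^2\bigl(e-(\rho+1)n\bigr)\qquad\text{for all integers }\rho\ge1 .
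\end{equation}
(We quote only a weakened special case of the bipartite inequality in~\cite{hun}. It is trivial if neither color class has more than $\rho$ vertices.) Inequality \eqref{eq:h1} contains both Euler's bound and Hill's formula. It gives $\gamma\ge2/27$, and \eqref{eq:h2} gives the constant $4/27$ for bipartite graphs. Since \eqref{eq:h1} is exact at both ends of the range of densities, one may ask whether it also answers the question of Erd\H{o}s and Guy in between.

Our main result (Theorem~\ref{thm:main}) says that it does not. At every edge density smaller than $1$, and throughout the midrange, \eqref{eq:h1} can be improved by a constant factor. In particular $\gamma>2/27$, and the bipartite constant exceeds $4/27$. We do not determine $\gamma$, and the factor we gain is extremely close to $1$.

The gain comes from a feature of drawings that was central to the classification of the optimal drawings of $K_{5,n}$ by Hern\'andez-V\'elez, Medina and Salazar~\cite{hms} (see also~\cite{crs}). They group the degree-$5$ vertices into {\em bags} according to their rotation. Any two stars in a bag cross at least $4$ times. More generally, two stars with the same $d$ leaves and the same rotation cross at least $\lfloor(d-1)^2/4\rfloor$ times, as Kleitman~\cite{kle} knew. For $K_{5,n}$ there are at most $24$ bags, simply because there are $24$ rotations. When the degrees grow this argument is lost, and in an arbitrary graph two vertices need not even share a neighbor.

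We prove that bags exist nevertheless, in every good drawing of every graph (Theorem~\ref{thm:bags}). Now suppose that we keep one random vertex from each bag, and that the resulting graph has $y$ edges per vertex, for a large constant $y$. All the crossings between stars of one bag disappear. After scaling, this saves about $y^2/2$ crossings per vertex. In the midrange, the lower order terms of \eqref{eq:h1} and \eqref{eq:h2} leave room for a saving of only $4y^2/9$. So these inequalities cannot have been tight for the original graph.

The same saving determines the second term of some crossing numbers whose first term is unknown. The leading constants for $K_n$ and $K_{m,n}$ are not known in the torus~\cite{gjs,gj} or in the projective plane~\cite{amrss}, and neither is the one for straight-line drawings of $K_n$. We show (Theorem~\ref{thm:second}) that in all these cases the next term is the one in the formulas of Hill and Zarankiewicz.

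Section~\ref{sec:samples} fixes notation and describes how we sample from bags, and Section~\ref{sec:blowup} recalls the reverse operation. The main results are stated in Section~\ref{sec:main}, where we also derive Theorem~\ref{thm:second} from Theorem~\ref{thm:bags}. In Section~\ref{sec:spiders} we join the vertices of a drawing to a bounded number of points, by curves that meet few edges. Section~\ref{sec:parity} contains a parity lemma, and Section~\ref{sec:bags} combines these two tools to prove Theorem~\ref{thm:bags}. In Section~\ref{sec:sparse} we carry the bags over to graphs that are not dense, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Inequalities \eqref{eq:h1} and \eqref{eq:h2} are used only in that last section.

\section{Bags and samples.}\label{sec:samples}

A {\em surface} is closed and connected, and need not be orientable. We regard the plane as part of the sphere. In all drawings the edges are piecewise smooth, crossings are transversal, and no three edges cross at one point. In straight-line drawings no three vertices are collinear, so these drawings are good.

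Let $D$ be a good drawing, and let $\cru(D)$ be its number of crossings. Each crossing involves two edges with four distinct endvertices, which we call the {\em ends} of the crossing. For distinct vertices $u,v$, we write $\cru_D(u,v)$ for the number of crossings between an edge incident with $u$ and an edge incident with $v$. The degree of $u$ is $d(u)$. Once a neighborhood of $u$ is oriented, the {\em rotation} of $u$ is the cyclic order in which the edges leave $u$.

Suppose that the vertex set is partitioned into sets, which we call {\em bags}. An edge or a crossing is {\em internal} if two of its ends lie in the same bag. A {\em sample} of $D$ is the drawing induced by one vertex from each bag, chosen uniformly and independently. Internal edges and crossings never occur in a sample. Any other edge or crossing occurs with probability equal to the product of the reciprocals of the sizes of the bags of its ends.

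\begin{proposition}\label{pro:count}
Let $D$ be a good drawing of a graph with $n$ vertices and maximum degree at most $\Delta$, and suppose that every bag has size $s$. Then the number of internal crossings is at least
\[
\sum\cru_D(u,v)-9\Delta ns^2,
\]
where the sum runs over the unordered pairs $\{u,v\}$ contained in a bag.
\end{proposition}

\begin{proof}
The sum counts only internal crossings, each at most four times. If a crossing is counted more than once, then its edges can be named $uw$ and $vw'$ so that $u$ and $v$ share a bag, and so does one of the pairs $\{w,w'\}$, $\{u,w'\}$, $\{w,v\}$. There are at most $ns$ choices for $(u,v)$, and then at most $3\Delta s$ choices for $(w,w')$. So the overcount is at most $3\cdot3\Delta ns^2$.
\end{proof}

\section{Drawings built from bags.}\label{sec:blowup}

For a graph $G$, let $G[t]$ be obtained by replacing each vertex by a bag of $t$ copies, and joining two copies whenever their originals are equal or adjacent. The following construction is standard. It underlies the drawings in~\cite{hms}, and its straight-line version is the halving line construction of~\cite{af}.

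\begin{proposition}\label{pro:blowup}
Let $D$ be a good drawing, in a surface $\Sigma$, of a graph $G$ with $n$ vertices and $e$ edges. Then $G[t]$ has a drawing in $\Sigma$ with at most
\[
t^4\Bigl(\cru(D)+\frac18\sum_v d(v)^2+3e+n\Bigr)
\]
crossings. If $D$ is a straight-line drawing, then the new drawing can be chosen straight-line.
\end{proposition}

\begin{proof}
Take a small disk around each vertex $v$, and a diameter with $d_1=\lfloor d(v)/2\rfloor$ edges on one side and $d_2=\lceil d(v)/2\rceil$ on the other. Place the copies of $v$ on this diameter. The $t^2$ copies of an edge follow it in a thin strip, and are straight inside the two disks. Each crossing of $D$ gives $t^4$ crossings.

Consider two copies of $v$, and copies of two distinct neighbors of $v$. The four edges between them have one crossing in the disk of $v$ if the two strips are on the same side of the diameter, and none otherwise. This accounts for
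\[
\binom t2t^2\Bigl(\binom{d_1}2+\binom{d_2}2\Bigr)\le\frac{t^4d(v)^2}8
\]
crossings. Two copies of the same edge need cross at most three times, which gives at most $3et^4/2$ crossings. Finally, perturb the copies of $v$ into general position, and join them by straight segments. These segments are involved in at most $\binom t2\bigl(d(v)t^2+\binom t2\bigr)$ crossings. Adding up gives the bound.

If $D$ is a straight-line drawing, place the copies of $v$ on a very short piece of a line through $v$ that splits the neighbors as above and contains none of them. After the perturbation, draw all edges straight. The same count applies.
\end{proof}

\section{Main results.}\label{sec:main}

For $0<e\le n^2/2$, let $r=r(n,e)$ be the solution of
\begin{equation}\label{eq:r}
e=\tfrac32rn-r^2,\qquad 0<r\le n/2 .
\end{equation}
This is the point of $[0,n/2]$ at which $\frac{t^2}2\bigl(e-tn+\frac{t^2}2\bigr)$ is largest, and the maximum is
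\[
F(n,e):=\tfrac14r^3(n-r).
\]
Thus \eqref{eq:h1}, with the best $\rho$, says that $\cru(G)\ge(1-o(1))F(n,e)$ as $e/n\to\infty$. We have $F(n,n^2/2)=n^4/64$, in agreement with Hill's formula. Taking $t=2e/(3n)$ shows that $F(n,e)\ge\frac2{27}e^3/n^2$, and the two sides are asymptotically equal when $e=o(n^2)$.

\begin{theorem}\label{thm:main}
Let $G$ denote a graph with $n$ vertices and $e$ edges.
\begin{enumerate}
\item\label{it:m1} For every $p\in(0,1)$ there are $\delta>0$ and $C$ such that $Cn\le e\le pn^2/2$ implies
\[
\cru(G)\ge(1+\delta)F(n,e).
\]
\item\label{it:m2} There are $\delta>0$ and $C$ such that $e\ge Cn$ implies
\[
\cru(G)\ge\Bigl(\frac2{27}+\delta\Bigr)\frac{e^3}{n^2}.
\]
In particular, $\gamma>2/27$.
\item\label{it:m3} There are $\delta>0$ and $C$ such that, if $G$ is bipartite and $e\ge Cn$, then
\[
\cru(G)\ge\Bigl(\frac4{27}+\delta\Bigr)\frac{e^3}{n^2}.
\]
\end{enumerate}
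\end{theorem}

Complete graphs show that \eqref{it:m1} fails for $p=1$.

For the next statement, let $\cru_*$ be either the crossing number in a fixed surface or the rectilinear crossing number. By the usual counting argument, the bounded ratios $\cru_*(K_n)/\binom n4$ and $\cru_*(K_{m,n})/\bigl(\binom m2\binom n2\bigr)$ are nondecreasing in each variable. So the limits
\[
c_*:=\lim_{n\to\infty}\frac{\cru_*(K_n)}{n^4}\qquad\text{and}\qquad c_*':=\lim_{m,n\to\infty}\frac{\cru_*(K_{m,n})}{m^2n^2}
\]
exist.

\begin{theorem}\label{thm:second}
As $m,n\to\infty$,
\begin{align*}
\cru_*(K_n)&=c_*n^4-\frac{n^3}8+o(n^3),\\
\cru_*(K_{m,n})&=c_*'m^2n^2-\frac{m^2n+mn^2}8+o(m^2n+mn^2).
\end{align*}
\end{theorem}

Both theorems are consequences of the following one.

\begin{theorem}[Every good drawing has bags]\label{thm:bags}
For every surface $\Sigma$ and every $\eps>0$ there is an integer $T$ with the following property. Let $D$ be a good drawing in $\Sigma$ of a graph with $N$ vertices. Then the vertex set can be partitioned into (possibly empty) classes $V_0,V_1,\dots,V_T$, with $|V_0|\le\eps N$, so that
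\[
\cru_D(u,v)\ge\frac{d(u)^2}4-\eps N^2
\]
whenever $u$ and $v$ are distinct vertices of the same class $V_i$, $i\ge1$.
\end{theorem}

The constant $1/4$ is best possible, as Zarankiewicz's drawings of $K_{n,n}$ show. We prove Theorem~\ref{thm:second} now, assuming Theorem~\ref{thm:bags}.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Apply Proposition~\ref{pro:blowup} to optimal drawings of $K_n$ and $K_{m,n}$. Since $K_n[t]=K_{nt}$ and $K_{m,n}[t]\supseteq K_{mt,nt}$, letting $t\to\infty$ gives
\begin{align*}
c_*n^4&\le\cru_*(K_n)+n^3/8+O(n^2),\\
c_*'m^2n^2&\le\cru_*(K_{m,n})+(m^2n+mn^2)/8+O(mn).
\end{align*}
These are the required lower bounds. For the upper bounds, fix $0<\eps<1/20$, let $T$ be given by Theorem~\ref{thm:bags}, and let $m,n>2T$.

\smallskip
\noindent{\sc Case 1.} {\em The complete graph.}
\smallskip

Let $N=ns$, and apply Theorem~\ref{thm:bags} to an optimal drawing of $K_N$. Cut each class $V_i$, $i\ge1$, into as many bags of size $s$ as possible. These bags cover at least $(1-\eps-T/n)N$ vertices. Divide the remaining vertices arbitrarily into bags of size $s$. By Proposition~\ref{pro:count}, the number of internal crossings is at least
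\[
\Bigl(1-\eps-\frac Tn\Bigr)N\cdot\frac{s-1}2\cdot\Bigl(\frac{(N-1)^2}4-\eps N^2\Bigr)-9N^2s^2 .
\]
Every sample is a drawing of $K_n$, and it is straight-line if the original drawing is. Each crossing that is not internal occurs in it with probability $s^{-4}$. Taking expectations and letting $s\to\infty$, we obtain
\[
\cru_*(K_n)\le c_*n^4-\Bigl(1-\eps-\frac Tn\Bigr)(1-4\eps)\frac{n^3}8+9n^2 .
\]

\smallskip
\noindent{\sc Case 2.} {\em The complete bipartite graph.}
\smallskip

Let $M=mnt$, and apply Theorem~\ref{thm:bags} to an optimal drawing $D$ of $K_{M,M}$, whose color classes we call black and white. Divide the black vertices into $m$ bags of size $nt$, and the white vertices into $n$ bags of size $mt$, placing as many bags as possible inside the classes $V_i$, $i\ge1$. The bags so placed cover at least $(1-2\eps-T/m)M$ black vertices and at least $(1-2\eps-T/n)M$ white vertices. Two vertices $u,v$ in such a bag satisfy $\cru_D(u,v)\ge(1-16\eps)M^2/4$.

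A crossing has two black ends and two white ends. So it contributes at most twice to the sum of $\cru_D(u,v)$ over the pairs contained in a bag, and at most $(Mnt)(Mmt)=M^4/(mn)$ crossings contribute twice. Each crossing that is not internal occurs in a sample with probability $(nt)^{-2}(mt)^{-2}=m^2n^2/M^4$. Letting $t\to\infty$, we find that $\cru_*(K_{m,n})$ is at most
\[
c_*'m^2n^2-\frac{1-16\eps}8\Bigl[\Bigl(1-2\eps-\frac Tm\Bigr)mn^2+\Bigl(1-2\eps-\frac Tn\Bigr)m^2n\Bigr]+mn .
\]

Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Spiders.}\label{sec:spiders}

Let $D$ be a drawing in $\Sigma$. A {\em spider} consists of a point outside $D$, its {\em root}, together with arcs from the root to distinct vertices of $D$, its {\em legs}. The legs meet each other only at the root, and their interiors avoid the vertices and crossings of $D$ and meet the edges transversally. The spider {\em covers} the vertices at which its legs end.

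The next proposition is a packing argument in the spirit of Chazelle and Welzl~\cite{cw}. A related subdivision of drawings into cells was used by Sol\'e-Pi~\cite{sp}. We count the distinct edges that a leg crosses, without multiplicities.

\begin{proposition}\label{pro:spiders}
Let $0<\eta<1$, and let $D$ be a good drawing in $\Sigma$ of a graph with $N\ge8/\eta$ vertices. Then there are at most $162/\eta^2$ pairwise disjoint spiders that together cover all the vertices, such that each spider has at most $\eta N$ legs, and each leg crosses at most $\eta N^2$ edges.
\end{proposition}

\begin{proof}
The crossings of $D$ cut the edges into {\em segments}. Let $D^*$ be the connected graph whose {\em nodes} are the components of $\Sigma\setminus D$, with one {\em link} for each segment, joining the components on its two sides. The {\em length} of a walk in $D^*$ is its number of links. Its {\em weight} is the number of distinct edges of $D$ whose segments it crosses. Let $h=\lfloor\eta N^2/4\rfloor\ge\eta N^2/8$.

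Given a path $Q$ in $D^*$ of weight exactly $h$, we build a {\em brush} on $Q$ as follows. For each of the $h$ edges $f$ crossed by $Q$, start at a place where $Q$ crosses $f$, and walk along one side of $f$, in one direction, until we have passed $h$ crossings or reached the end of $f$. This is a walk in $D^*$, of length at most $h$, that starts at a node of $Q$. The brush is the set of nodes of $Q$ and of these $h$ walks. It has a spanning tree, rooted at the first node of $Q$, in which every path from the root has weight at most $2h$: extend $Q$ by a breadth-first forest inside the brush.

Choose a maximal family of pairwise disjoint brushes. We first bound its size. In each brush, either at least $h/2$ of the walks reach the end of their edge, or at least $h/2$ of them pass $h$ crossings. In the first case, the nodes of the brush border end segments of at least $h/2$ edges. In the second, they border at least $h^2/4$ crossings. The end segments of an edge are bordered by at most four nodes, and so is a crossing. There are at most $N^2/2$ edges and, as $D$ is good, at most $N^4/8$ crossings. Hence the family has at most
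\[
\frac{4\cdot N^2/2}{h/2}+\frac{4\cdot N^4/8}{h^2/4}\le\frac{160}{\eta^2}
\]
members.

We claim that $D^*$ has a spanning forest with at most $160/\eta^2$ rooted trees, in which every path from a root has weight at most $4h$. If there is no brush, then all paths have weight less than $h$, and any spanning tree will do. Otherwise, let $U$ be the union of the chosen brushes, and extend their trees by a breadth-first forest grown from $U$. Consider the resulting shortest path $P$ from a node $z$ to $U$. If its weight is at least $h$, let $Q$ be an initial part of $P$ of weight exactly $h$, and let $\ell$ be the length of $Q$. By maximality, a brush on $Q$ meets $U$. So $z$ is within distance $\ell+h$ of $U$, and $P$ has at most $h$ links after $Q$. Thus $P$ has weight at most $2h$ in every case, and the claim follows.

Embed this forest in $\Sigma$ in the natural way, and attach each vertex of $D$ as a leaf to a node that it borders. Replace each arc of the forest by parallel strands, one for each vertex of $D$ that lies beyond it. At each node other than a root, the strands can be connected without crossings. This gives pairwise disjoint arcs from the vertices of $D$ to small disks around the roots, each crossing at most $4h\le\eta N^2$ edges. Around each disk, divide the arcs into consecutive groups of $\lfloor\eta N\rfloor$, with at most one smaller group, and join each group at its own point of the disk. We obtain at most $160/\eta^2+N/\lfloor\eta N\rfloor\le162/\eta^2$ disjoint spiders.
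\end{proof}

\section{Three curves with common ends.}\label{sec:parity}

In the plane, two stars with the same three leaves and the same rotation must cross (see~\cite{kle}). We need a version of this fact for arbitrary surfaces. Homology is always taken with coefficients in $\ZZ_2$. Recall that a null-homologous closed curve preserves local orientations, and crosses every closed curve an even number of times.

\begin{lemma}\label{lem:parity}
Let $\sigma_1,\sigma_2,\sigma_3$ be curves in $\Sigma$ from a point $u$ to another point $v$. Suppose that their interiors avoid $u$ and $v$, that all their other intersections and self-intersections are finitely many transversal crossings, and that the union of any two of them is null-homologous. Orient neighborhoods of $u$ and $v$ so that the orientations agree along $\sigma_1$. If the curves leave $u$ and $v$ in the same cyclic order, then the total number of crossings between distinct curves is odd.
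\end{lemma}

\begin{proof}
Exchanging two curves very close to $v$ adds one crossing and reverses the cyclic order at $v$. So it suffices to show that the total is even when the two cyclic orders are opposite.

In that case $\sigma_2$ lies next to $\sigma_1$ on the same side of $\sigma_1$ at both ends, and $\sigma_3$ lies next to it on the other side. Push the interior of $\sigma_1$ slightly towards the first side to get $\sigma_1'$, and towards the second to get $\sigma_1''$. The closed curves $\sigma_1'\cup\sigma_2$ and $\sigma_1''\cup\sigma_3$ touch at $u$ and $v$ without crossing, and can be separated there. They then cross once for each crossing between distinct curves $\sigma_i$, and twice for each self-crossing of $\sigma_1$. Since $\sigma_1'\cup\sigma_2$ is null-homologous, this number is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:bags}.}\label{sec:bags}

The idea is to treat all the vertices covered by one spider as a single vertex. The rotation of a vertex then becomes a word over a bounded alphabet, and we classify these words by the frequencies of their letters in a bounded number of blocks.

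\begin{proof}[Proof of Theorem~\ref{thm:bags}]
We may assume that $\eps<1$. Choose $\eta\le(\eps/7)^2$ such that $1/\eta$ is an integer. If $N<8/\eta$, then classes with one vertex will do. So assume that $N\ge8/\eta$, and take the spiders given by Proposition~\ref{pro:spiders}. Let $R$ be the set of their roots, and let $\pi_w$ be the leg that ends at the vertex $w$. Orient a neighborhood of each root, and carry this orientation along the legs. This defines the rotation of every vertex.

\smallskip
\noindent{\sc Step 1.} {\em The classes.}
\smallskip

Let $\lambda(u)$ be the number of pairs $(f,w)$, where $f$ is an edge incident with $u$, and $w$ is a vertex such that $\pi_w$ crosses $f$. Each leg crosses at most $\eta N^2$ edges, and so $\sum_u\lambda(u)\le2\eta N^3$. Let $V_0$ be the set of vertices with $\lambda(u)>\sqrt\eta\,N^2$. Then $|V_0|\le2\sqrt\eta\,N\le\eps N$.

The {\em label at $u$} of an edge $uw$ consists of the spider that covers $w$, and of the class of the chain $\pi_u+uw+\pi_w$ in the finite group $H_1(\Sigma,R)$. The number of possible labels is at most some $\Lambda$ that depends only on $\Sigma$ and $\eta$.

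List the edges at $u$ in the order of its rotation, starting anywhere. Cut this list into consecutive {\em blocks} of $\lceil\eta N\rceil$ edges, the last of which may be shorter. There are at most $1/\eta$ blocks. For $1\le j\le1/\eta$ and each label $a$, let $m_u(j,a)$ be the number of edges with label $a$ in the $j$-th block. Put $\theta=\eta^2N/\Lambda$. The {\em type} of $u$ consists of the spider that covers $u$, and of all the integers $\lfloor m_u(j,a)/\theta\rfloor$. These integers lie between $0$ and $2\Lambda/\eta$, so the number of types is bounded in terms of $\Sigma$ and $\eta$. The classes $V_1,\dots,V_T$ are obtained by sorting the vertices outside $V_0$ by type.

\smallskip
\noindent{\sc Step 2.} {\em Curves between two vertices of a class.}
\smallskip

Let $u$ and $v$ be distinct vertices outside $V_0$ of the same type. Then $|m_u(j,a)-m_v(j,a)|<\theta$ for all $j$ and $a$. So we can match edges at $u$ with edges at $v$, matched edges having the same block number and the same label, and leave at most $\theta\Lambda/\eta=\eta N$ edges at $u$ unmatched. If $uv$ is an edge, discard the (at most two) matched pairs that use it. We are left with pairs $(uw_i,vw_i')$, for $i=1,\dots,q$, where
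\[
d(u)-2\eta N\le q\le N .
\]

The vertices $w_i$ and $w_i'$ are covered by the same spider. Let $\sigma_i$ be the curve that follows $uw_i$, then $\pi_{w_i}$ to the root, then $\pi_{w_i'}$, and finally $w_i'v$. If $w_i=w_i'$, we omit the two legs.

Since the two edges have the same label, the cycle $\sigma_i+\pi_u+\pi_v$ is trivial in $H_1(\Sigma,R)$. As $R$ is finite, the map $H_1(\Sigma)\to H_1(\Sigma,R)$ is injective, and so this cycle is null-homologous. It follows that the union of any two curves $\sigma_i$ is null-homologous. It also follows that the orientations at $u$ and $v$, which agree along $\pi_u\cup\pi_v$, agree along every $\sigma_i$.

\smallskip
\noindent{\sc Step 3.} {\em Counting crossings.}
\smallskip

Call a pair $\{i,j\}$ of distinct indices {\em bad} if one of the following holds:
\begin{itemize}
\item[(a)] $uw_i$ and $uw_j$ are in the same block;
\item[(b)] $w_i$ and $w_j$ are covered by the same spider;
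\item[(c)] one of the two edges of $\sigma_i$ crosses one of the legs of $\sigma_j$, or vice versa.
\end{itemize}
Each of (a) and (b) holds for at most $\eta N^2/2$ pairs. An edge at $u$ or $v$ belongs to at most one of the curves, and a leg belongs to at most two. So (c) holds for at most $2(\lambda(u)+\lambda(v))\le4\sqrt\eta\,N^2$ pairs.

Suppose that $\{i,j\}$ is not bad. The spiders are disjoint and adjacent edges do not cross. Hence, apart from $u$ and $v$, the curves $\sigma_i$ and $\sigma_j$ can meet only where $uw_i$ crosses $vw_j'$, or where $uw_j$ crosses $vw_i'$.

Let $H$ be the graph on $\{1,\dots,q\}$ whose edges are the pairs that are not bad and for which neither of these crossings occurs. If $i,j,k$ formed a triangle in $H$, then $\sigma_i,\sigma_j,\sigma_k$ would lie in three different blocks, with the same numbers at $u$ and at $v$. They would leave $u$ and $v$ in the same cyclic order without crossing each other, contrary to Lemma~\ref{lem:parity}. So $H$ has no triangle, and by Mantel's theorem it has at most $q^2/4$ edges.

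Every pair that is neither bad nor an edge of $H$ gives a crossing counted by $\cru_D(u,v)$, and distinct pairs give distinct crossings. Using $q^2\ge d(u)^2-4\eta N^2$ and $q/2\le\eta N^2$, we conclude that
\[
\cru_D(u,v)\ge\binom q2-\frac{q^2}4-(\eta+4\sqrt\eta\,)N^2\ge\frac{d(u)^2}4-7\sqrt\eta\,N^2 .\qedhere
\]
\end{proof}

\section{Bags in drawings with few crossings.}\label{sec:sparse}

Theorem~\ref{thm:bags} says nothing about graphs with $o(N^2)$ edges. To apply it in the midrange, we first cut the graph into dense pieces, following Pach, Spencer and T\'oth~\cite{pst}. The tool is a theorem of Pach, Shahrokhi and Szegedy~\cite{pss}: the vertex set of a graph $G$ with at least two vertices can be split into two parts, each with at least a third of the vertices, that are joined by at most
\begin{equation}\label{eq:pss}
1.58\Bigl(16\cru(G)+\sum_vd(v)^2\Bigr)^{1/2}
\end{equation}
edges. The pieces are used only to locate the bags. The edges between pieces remain in the drawing from which we sample.

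\begin{proposition}\label{pro:sparse}
For every $\eps>0$ there is a number $y_0$ with the following property. Let $D$ be a good plane drawing of a graph $G$ with $n$ vertices and $e=xn$ edges, with $\cru(D)\le x^3n$. Let $s$ be a divisor of $n$ such that $s\ge y_0$ and $x/s\ge y_0$. Then the vertices can be partitioned into bags of size $s$ so that at least
\[
(1-\eps)\,\frac{x^2ns}2
\]
crossings are internal. If $G$ is bipartite and $s$ divides the sizes of both color classes, then each bag can be chosen inside a color class.
\end{proposition}

\begin{proof}
Let $\eta>0$ be small in terms of $\eps$, and let $K=1/\eta^2$. Let $T$ be given by Theorem~\ref{thm:bags} for the sphere and the error $\eta/K^2$. We take $y_0=36TK/\eta$.

\smallskip
\noindent{\sc Step 1.} {\em Few edges meet vertices of large degree.}
\smallskip

This is an unbalanced form of the Crossing Lemma (compare~\cite{psta}). Let $W$ be the set of vertices of degree greater than $x/\eta$, so that $|W|\le2\eta n$. Considering a random subset of $W$, we find $W'\subseteq W$ such that the number $e'$ of edges with exactly one end in $W'$ is at least half the number of edges that meet $W$. We consider only these $e'$ edges.

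Suppose that $e'\ge18n$, and put $\mu=18n/e'$. Keep each vertex of $W'$ with probability $\mu$, and each other vertex with probability $\eta\mu$, independently. In expectation we keep at most $3\eta\mu n$ vertices, exactly $\eta\mu^2e'$ edges, and at most $\eta^2\mu^4x^3n$ crossings. By Euler's formula,
\[
\eta^2\mu^4x^3n\ge\eta\mu^2e'-9\eta\mu n=\tfrac12\eta\mu^2e' ,
\]
which gives $e'^3\le648\,\eta e^3$. So in every case at most $36n+18\eta^{1/3}e\le19\eta^{1/3}e$ edges meet $W$. Let $G_1$ be obtained by deleting them. The sum of the squared degrees of $G_1$ is at most $2ex/\eta\le x^3n$.

\smallskip
\noindent{\sc Step 2.} {\em Cutting into dense pieces.}
\smallskip

Start with the whole vertex set of $G_1$ as one piece. As long as some piece has more than $Kx$ vertices, split it by applying \eqref{eq:pss} to the subgraph it induces, and delete the edges between the two parts.

For $j\ge0$, the pieces that get split and have size in $(Kx(3/2)^j,Kx(3/2)^{j+1}]$ are pairwise disjoint. So there are at most $(2/3)^jn/(Kx)$ of them. By the Cauchy--Schwarz inequality, splitting them deletes at most
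\[
1.58\Bigl(\frac{(2/3)^jn}{Kx}\Bigr)^{1/2}\bigl(17x^3n\bigr)^{1/2}=1.58\sqrt{17}\,(2/3)^{j/2}\eta e
\]
edges. Summing over $j$, at most $38\eta e$ edges are deleted. Let $G_2$ be the remaining graph, $D_2$ its drawing, and $d_2$ its degree function. Each final piece has between $x$ and $Kx$ vertices. So there are at most $n/x$ pieces, and all degrees in $G_2$ are less than $Kx$.

\smallskip
\noindent{\sc Step 3.} {\em The bags.}
\smallskip

Apply Theorem~\ref{thm:bags} to the part of $D_2$ induced by each piece. In the bipartite case, split each class according to color. Cut each class other than the sets $V_0$ into as many bags of size $s$ as possible, and call these bags and their vertices {\em settled}. Divide the other vertices arbitrarily into bags of size $s$, respecting the colors in the bipartite case.

At most $\eta n/K^2+2Tsn/x$ vertices are not settled, and so their degrees in $G_2$ add up to at most $2\eta e$. Hence the degrees of the settled vertices add up to at least $2e(1-\xi)$, where $\xi=58\eta^{1/3}$. By the Cauchy--Schwarz inequality, the sum of their squares is at least $4(1-\xi)^2x^2n$.

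Two vertices $u,v$ in a settled bag satisfy $\cru_{D_2}(u,v)\ge d_2(u)^2/4-\eta x^2$. By Proposition~\ref{pro:count}, the number of internal crossings of $D_2$, and hence of $D$, is at least
\[
\frac{s-1}2\bigl((1-\xi)^2-\eta\bigr)x^2n-9Kxns^2 .
\]
Here $1/s\le\eta$ and $9Kxns^2\le\eta x^2ns/4$. So this is at least $(1-\eps)x^2ns/2$ if $\eta$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}

We begin with the bipartite statement, where the calculation is shortest. Throughout, $x=e/n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:m3}]
Suppose that the statement is false. Then there is a sequence of bipartite graphs with $x\to\infty$ and $\cru(G)\le(4/27+o(1))x^3n$. Let $y_0$ be given by Proposition~\ref{pro:sparse} for $\eps=1/18$, and fix an integer $\rho\ge y_0$. Put $s=\lfloor2x/(3\rho)\rfloor$. Then $s\to\infty$, $x/s\ge3\rho/2$, and $x/s\to3\rho/2$. Replacing $G$ by $s$ disjoint copies of itself changes neither $x$ nor $\cru(G)/n$, so we may assume that $s$ divides the sizes of both color classes.

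Apply Proposition~\ref{pro:sparse} to an optimal drawing of $G$. There are $k=n/s$ bags and no internal edges. So a sample has $k$ vertices and, in expectation, $kx/s$ edges and at most
\[
\frac{\cru(G)}{s^4}-\frac{17}{18}\cdot\frac k2\Bigl(\frac xs\Bigr)^2
\]
crossings. Every sample satisfies \eqref{eq:h2}. Taking expectations and using $x/s\ge3\rho/2$, we obtain
\[
\frac{\cru(G)}{s^4}\ge\frac{17}{16}\rho^2k+\rho^2k\Bigl(\frac\rho2-1\Bigr)=\Bigl(\frac{\rho^3}2+\frac{\rho^2}{16}\Bigr)k .
\]
But by assumption the left side is at most $(4/27+o(1))(x/s)^3k=(\rho^3/2+o(1))k$. Since $\rho$ is fixed, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:m1}]
Let $\tau<1/2$ be the smaller solution of $\frac32\tau-\tau^2=p/2$, and put $\beta=(1-2\tau)^2>0$. If $e\le pn^2/2$, then \eqref{eq:r} gives $r\le\tau n$ and $r\le x\le3r/2$. Let $y_0$ be given by Proposition~\ref{pro:sparse} for $\eps=\beta/36$. Fix an integer $\rho\ge y_0+1$ that is large in terms of $\beta$.

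Suppose that the statement is false. Then there is a sequence of graphs with $x\to\infty$, $e\le pn^2/2$, and
\begin{equation}\label{eq:assume}
\cru(G)\le(1+o(1))F(n,e).
\end{equation}
Let $k=\lceil\rho n/r\rceil$. Then $k>\rho$, $k=o(n)$, and $\rho\le rk/n\le\rho+1/2$. Add fewer than $k$ isolated vertices, so that $k$ divides the number of vertices. This changes $n$, $r$ and $F(n,e)$ by factors $1+o(1)$, and does not increase the density, so \eqref{eq:assume} still holds. With the new values of $n$ and $r$, put
\[
s=\frac nk,\qquad R=\frac rs,\qquad E=\frac e{s^2}=\tfrac32Rk-R^2 .
\]
Then $s\to\infty$ and $R\le\tau k$. Far enough along the sequence we also have $|R-\rho|\le1$, $x/s\ge R\ge y_0$, and $\cru(G)\le2F(n,e)\le x^3n$.

Apply Proposition~\ref{pro:sparse} to an optimal drawing of $G$. At most $ns/2$ edges are internal. So a sample has $k$ vertices and, in expectation, at least $E-k/2$ edges and at most $\cru(G)/s^4-(1-\eps)E^2/(2k)$ crossings. Every sample satisfies \eqref{eq:h1}, and therefore
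\begin{equation}\label{eq:key}
\frac{\cru(G)}{s^4}\ge(1-\eps)\frac{E^2}{2k}+\binom\rho2\Bigl(E-\frac k2-(\rho+1)k+\binom{\rho+2}2\Bigr).
\end{equation}

We estimate the last term; the implied constants below are absolute. Let
\[
B(t)=E-tk+\frac{t^2}2,\qquad\varphi(t)=\frac{t^2}2B(t).
\]
Then $B(R)=R(k-R)/2$, $\varphi(R)=F(n,e)/s^4$, and $\varphi'(R)=0$. Between $R$ and $\rho$ we have $B'=O(k)$ and $\varphi''=O(\rho k)$. Hence $B(\rho)=B(R)+O(k)$ and $\varphi(\rho)=\varphi(R)+O(\rho k)$. The last term of \eqref{eq:key} thus equals
\begin{align*}
\frac{\rho^2-\rho}2\Bigl(B(\rho)-\frac32(k-\rho)+1\Bigr)
&=\varphi(\rho)-\frac\rho2B(\rho)-\frac34\rho^2(k-\rho)+O(\rho k)\\
&=\varphi(R)-R^2(k-R)+O(\rho k).
\end{align*}
On the other hand, $E^2/(2k)=R^2(3k-2R)^2/(8k)\le\frac98R^2k$, and
\[
\frac{R^2(3k-2R)^2}{8k}-R^2(k-R)=\frac{R^2(k-2R)^2}{8k}\ge\frac\beta8R^2k .
\]
Since $\frac98\eps=\beta/32$ and $\rho$ is large in terms of $\beta$, inequality \eqref{eq:key} gives
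\[
\frac{\cru(G)}{s^4}\ge\varphi(R)+\frac{3\beta}{32}R^2k-O(\rho k)\ge\varphi(R)+\frac\beta{16}R^2k .
\]
Finally, $\varphi(R)\le R^3k/4$ and $R\le\rho+1$, so that
\[
\cru(G)\ge\Bigl(1+\frac\beta{4(\rho+1)}\Bigr)F(n,e).
\]
This contradicts \eqref{eq:assume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:m2}]
The disjoint union of two copies of $G$ has $2n$ vertices and $2e\le\frac12\cdot(2n)^2/2$ edges. Let $\delta$ and $C$ be given by \eqref{it:m1} for $p=1/2$. If $e\ge Cn$, then
\[
2\cru(G)\ge(1+\delta)F(2n,2e)\ge2(1+\delta)\cdot\frac2{27}\cdot\frac{e^3}{n^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} B.~M. \'Abrego and S.~Fern\'andez-Merchant, \emph{Geometric drawings of $K_n$ with few crossings}, J. Combin. Theory Ser. A \textbf{114} (2007), 373--379.

\bibitem{acns} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi, \emph{Crossing-free subgraphs}, Ann. Discrete Math. \textbf{12} (1982), 9--12.

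\bibitem{amrss} A.~Arroyo, D.~McQuillan, R.~B. Richter, G.~Salazar and M.~Sullivan, \emph{Drawings of complete graphs in the projective plane}, arXiv:2002.02287.

\bibitem{cw} B.~Chazelle and E.~Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. \textbf{4} (1989), 467--489.

\bibitem{crs} R.~Christian, R.~B. Richter and G.~Salazar, \emph{Zarankiewicz's conjecture is finite for each fixed $m$}, J. Combin. Theory Ser. B \textbf{103} (2013), 237--247.

\bibitem{cssw} \'E.~Czabarka, I.~Singgih, L.~A. Sz\'ekely and Z.~Wang, \emph{Some remarks on the midrange crossing constant}, Studia Sci. Math. Hungar. \textbf{57} (2020), 187--192.

\bibitem{eg} P.~Erd\H{o}s and R.~K. Guy, \emph{Crossing number problems}, Amer. Math. Monthly \textbf{80} (1973), 52--58.

\bibitem{gj} R.~K. Guy and T.~A. Jenkyns, \emph{The toroidal crossing number of $K_{m,n}$}, J. Combin. Theory \textbf{6} (1969), 235--250.

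\bibitem{gjs} R.~K. Guy, T.~Jenkyns and J.~Schaer, \emph{The toroidal crossing number of the complete graph}, J. Combin. Theory \textbf{4} (1968), 376--390.

\bibitem{hms} C.~Hern\'andez-V\'elez, C.~Medina and G.~Salazar, \emph{The optimal drawings of $K_{5,n}$}, arXiv:1210.1988.

\bibitem{hns} A.~Hubard, C.~S. Ndiaye and O.~Sol\'e-Pi, \emph{Crossing numbers of simplicial complexes}, arXiv:2610.21017.

\bibitem{hun} P.~Hungerl\"ander, \emph{A crossing lemma with constant $2/27$}, arXiv:2612.44886.

\bibitem{kle} D.~J. Kleitman, \emph{The crossing number of $K_{5,n}$}, J. Combin. Theory \textbf{9} (1970), 315--323.

\bibitem{lei} F.~T. Leighton, \emph{Complexity issues in VLSI}, MIT Press, 1983.

\bibitem{ls} S.~Lepsveridze and O.~Sol\'e-Pi, \emph{On the geodesic midrange crossing constant}, arXiv:2605.16700.

\bibitem{oai1} OpenAI, \emph{The crossing number of complete bipartite graphs}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

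\bibitem{oai2} OpenAI, \emph{The crossing number of complete graphs}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{pss} J.~Pach, F.~Shahrokhi and M.~Szegedy, \emph{Applications of the crossing number}, Algorithmica \textbf{16} (1996), 111--117.

\bibitem{psta} J.~Pach, J.~Solymosi and G.~Tardos, \emph{Crossing numbers of imbalanced graphs}, J. Graph Theory \textbf{64} (2010), 12--21.

\bibitem{pst} J.~Pach, J.~Spencer and G.~T\'oth, \emph{New bounds on crossing numbers}, Discrete Comput. Geom. \textbf{24} (2000), 623--644.

\bibitem{pt} J.~Pach and G.~T\'oth, \emph{Graphs drawn with few crossings per edge}, Combinatorica \textbf{17} (1997), 427--439.

\bibitem{sp} O.~Sol\'e-Pi, \emph{An algorithm for estimating the crossing number of dense graphs, and continuous analogs of the crossing and rectilinear crossing numbers}, preprint, 2024.

\end{thebibliography}

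\end{document}
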